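\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Cl}{\mathbf{Cl}(\Sym(\omega))}
\newcommand{\Groups}{\mathrm{Groups}_\omega}
\newcommand{\topiso}{\cong_{\mathrm{top}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Paolini and Rabideau that the Hausdorff outer automorphism groups of countable groups are exactly the non-Archimedean Polish groups. A closed subgroup of $\Sym(\omega)$ is realized by the $ax+b$ group of an explicit ring of rational-valued functions. Like the original construction, ours is Borel and splits the automorphism group topologically. In addition, the realizing groups are metabelian and residually finite.
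\end{abstract}

\title[Non-Archimedean Polish groups and affine groups]{Non-Archimedean Polish groups as outer automorphism groups of affine groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

A Polish group is \emph{non-Archimedean} when its open subgroups form a neighborhood basis at the identity. The automorphism group of a countable group $C$, with the topology of pointwise convergence, is an example. Its quotient $\Out(C)=\Aut(C)/\Inn(C)$ is another, provided that the quotient topology is Hausdorff. Paolini and Rabideau showed that these quotients exhaust the class.

\begin{theorem}[{\cite[Theorem 1.1]{PR}}]\label{thm:main}
Let $G$ be a Hausdorff topological group. There is a countable group $C$ with $\Out(C)$ topologically isomorphic to $G$ if and only if $G$ is non-Archimedean Polish.
\end{theorem}

We give a new proof of this theorem, and of the Borel and split form in which it is established in \cite{PR} (see Theorem~\ref{thm:stronger}). The groups we construct have two further properties.

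\begin{corollary}\label{cor:metabelian}
Every non-Archimedean Polish group is topologically isomorphic to $\Out(C)$ for a countable, metabelian, residually finite group $C$. Topological isomorphism of closed subgroups of $\Sym(\omega)$ is Borel reducible to the relation of having topologically isomorphic outer automorphism groups on such groups $C$.
\end{corollary}

For abstract groups, the realization problem was solved by Matumoto \cite{Matumoto}. The realizing group can be taken metabelian \cite{GP} or simple \cite{DGG}, and it can be taken finitely generated when the given group is countable \cite{BW}; see \cite{BT} for a recent realization of countable groups by topological full groups. Theorem~\ref{thm:main} asks in addition that $C$ be countable even when $G$ is not, and that the topology of $G$ be recovered.

The proof in \cite{PR} codes $G$ successively into a graph, a projective plane, a second graph and a right-angled Coxeter group. It computes the automorphisms of the last of these using theorems of Tits \cite{Tits}, Castella \cite{Castella}, and Hyttinen and Paolini \cite{HP}. We use none of these codings or theorems. Our proof consists of two direct computations.
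\begin{enumerate}[(1)]
\item If $R$ is a commutative ring in which $2$ is invertible and every element is a sum of units, then the group $\Aff(R)$ of maps $x\mapsto ux+r$ has outer automorphism group $\Aut(R)$. The topology is controlled by the two elements $x\mapsto x+1$ and $x\mapsto 2x$.
\item Every closed $G\leq\Sym(\omega)$ is the automorphism group of a countable ring of this kind. The ring consists of functions on a countable set, so its automorphisms come from permutations of that set, and divisibility by powers of $3$ forces these permutations to lie in $G$.
\end{enumerate}
The only results we quote are the textbook Facts~\ref{fact:closed} and~\ref{fact:quotient}.

The algebra in (1) is familiar in special cases; see \cite[Theorem 6.2.1]{Deserti} for $R=\mathbb C$. The case $R=\mathbb F_p^{\,n}$ is the first step of Cornulier's realization of finite groups as outer automorphism groups of finite groups, as presented by Sambale \cite[Section 3]{Sambale}. The plan of passing from a combinatorial structure to a ring and then to a linear group appears in Thomas' work on automorphism towers \cite{Thomas}, which uses the fields of Fried and Koll\'ar \cite{FK} and $\mathrm{PGL}_2$. In (2), recording the orbits of $G$ is a variant of the canonical structure of a permutation group \cite[1.5]{BK}, and storing finite sets modulo a prime inside a lattice resembles Construction~A of coding theory \cite{CS}. What we contribute is the ring in (2), and the observation that (1) also settles the topology.

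Section~\ref{sec:prelim} fixes the conventions. Sections~\ref{sec:affine} and~\ref{sec:ring} carry out (1) and (2), and Section~\ref{sec:main} combines them.

\section{Preliminaries}\label{sec:prelim}

Rings are commutative with identity, and $R^\times$ is the group of units of $R$. Automorphism groups carry the topology in which the pointwise stabilizers of finite sets form a neighborhood basis at the identity. We write $\topiso$ for isomorphism of topological groups, and $\ad(\gamma)$ for the inner automorphism $x\mapsto\gamma x\gamma^{-1}$.

\begin{fact}[{\cite[1.5]{BK}}]\label{fact:closed}
Up to $\topiso$, the non-Archimedean Polish groups are the closed subgroups of $\Sym(\omega)$. They include $\Aut(C)$ for every countable group $C$.
\end{fact}

\begin{fact}[{\cite[Proposition 1.2.3]{BK}}]\label{fact:quotient}
If $N$ is a closed normal subgroup of a Polish group $P$, then $P/N$ is Polish.
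\end{fact}

\begin{notation}
The set $\Cl$ of closed subgroups of $\Sym(\omega)$ carries the Effros Borel structure, generated by the sets $\{G: G\cap U\neq\emptyset\}$ with $U\subseteq\Sym(\omega)$ open. The set $\Groups$ of group multiplication tables on $\omega$ carries the Borel structure inherited from $\omega^{\omega\times\omega}$.
\end{notation}

\begin{definition}
For a ring $R$, the \emph{affine group} $\Aff(R)=R\rtimes R^\times$ consists of the permutations $x\mapsto ux+r$ of $R$, with $u\in R^\times$ and $r\in R$. Writing $t_r(x)=x+r$ and $m_u(x)=ux$, every element is uniquely of the form $t_rm_u$, and
\begin{equation}\label{eq:conj}
m_ut_rm_u^{-1}=t_{ur}.
\end{equation}
Each $\sigma\in\Aut(R)$ induces an automorphism $\widehat\sigma\colon t_rm_u\mapsto t_{\sigma(r)}m_{\sigma(u)}$ of $\Aff(R)$.
\end{definition}

\section{The automorphisms of $\Aff(R)$}\label{sec:affine}

In this section $R$ is a ring in which $2$ is a unit and every element is a sum of units. We put $C=\Aff(R)$ and $H=\{\widehat\sigma:\sigma\in\Aut(R)\}$.

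\begin{lemma}\label{lem:affine}
$\Aut(C)=\Inn(C)H$.
\end{lemma}

\begin{proof}
The translations $t_r$ form the commutator subgroup of $C$, since the quotient by them is abelian and $t_r=m_2t_rm_2^{-1}t_r^{-1}$. So, given $\alpha\in\Aut(C)$, we can write
\[
\alpha(t_r)=t_{\sigma(r)},\qquad \alpha(m_u)=t_{b(u)}m_{\tau(u)},
\]
where $\sigma$ is an additive bijection of $R$. Applying $\alpha$ to \eqref{eq:conj} gives
\begin{equation}\label{eq:semilinear}
\sigma(ur)=\tau(u)\sigma(r)\qquad(u\in R^\times,\ r\in R).
\end{equation}
We compose $\alpha$ on the left with elements of the subgroup $\Inn(C)H$ until it becomes the identity.

By \eqref{eq:semilinear}, $\sigma$ maps every unit, and hence all of $R$, into the ideal $R\sigma(1)$. As $\sigma$ is onto, $\sigma(1)$ is a unit. After composing with $\ad(m_{\sigma(1)})^{-1}$, we have $\sigma(1)=1$. Now \eqref{eq:semilinear} gives $\tau(u)=\sigma(u)$ and $\sigma(ur)=\sigma(u)\sigma(r)$. Every element being a sum of units, $\sigma$ is a ring automorphism. After composing with $\widehat\sigma^{-1}$, both $\sigma$ and $\tau$ are the identity.

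Finally, compose with $\ad(t_{b(2)})$. This does not change $\sigma$ or $\tau$, and it makes $\alpha(m_2)=m_2$. Then $\alpha(m_u)=t_{b(u)}m_u$ commutes with $m_2$, so $2b(u)=b(u)$, that is, $b(u)=0$. Thus $\alpha$ is the identity.
\end{proof}

\begin{proposition}\label{prop:affine}
The subgroup $H$ is open in $\Aut(C)$, the subgroup $\Inn(C)$ is discrete and closed, and $\Aut(C)=\Inn(C)\rtimes H$ carries the product topology. Moreover,
\[
\Out(C)\topiso H\topiso\Aut(R).
\]
\end{proposition}

\begin{proof}
An element $t_rm_u$ commutes with $m_2$ only if $r=0$, and with $t_1$ only if $u=1$. So no non-trivial inner automorphism fixes both $t_1$ and $m_2$, whereas every element of $H$ does. By Lemma~\ref{lem:affine}, $\Aut(C)=\Inn(C)\rtimes H$, and $H$ is exactly the pointwise stabilizer of $\{t_1,m_2\}$. In particular, $H$ is open.

The cosets $\iota H$, for $\iota\in\Inn(C)$, therefore partition $\Aut(C)$ into open copies of $H$. Hence $\Inn(C)$ is discrete, the multiplication map $\Inn(C)\times H\to\Aut(C)$ is a homeomorphism, and $\Inn(C)$ is closed. The quotient map $\Aut(C)\to\Out(C)$ is continuous and open, and it is bijective on the open subgroup $H$, so $H\topiso\Out(C)$. Lastly, $\widehat\sigma$ fixes $t_rm_u$ if and only if $\sigma$ fixes $r$ and $u$, so $\sigma\mapsto\widehat\sigma$ is a topological isomorphism of $\Aut(R)$ onto $H$.
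\end{proof}

\section{A ring with automorphism group $G$}\label{sec:ring}

In this section we fix a closed subgroup $G\leq\Sym(\omega)$. We first recover $G$ from a coloring of finite sets, and then store this coloring in a ring.

\begin{notation}\label{not:colors}
Let $V=\omega\times\omega$, let $E$ be the set of non-empty finite subsets of $V$, and let $\Omega$ be the disjoint union of $V$ and $E$. The group $\Sym(\omega)$ acts on $V$ by $g(a,i)=(g(a),i)$, and hence on $E$ and on $\Omega$. Fix an enumeration $F_0,F_1,\dots$ of $E$, independent of $G$, and put
\[
c(F)=c_G(F)=2+\min\{n: F_n=gF\text{ for some }g\in G\}\qquad(F\in E).
\]
Thus $c\geq2$, and $c(F)=c(F')$ exactly when $F$ and $F'$ lie in the same $G$-orbit. For a map $\pi$ defined on $V$, we write $\pi[F]=\{\pi(v):v\in F\}$.
\end{notation}

\begin{lemma}\label{lem:colors}
If $\pi\in\Sym(V)$ satisfies $c(\pi[F])=c(F)$ for all $F\in E$, then $\pi$ is induced by an element of $G$.
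\end{lemma}

\begin{proof}
By hypothesis, each $\pi[F]$ equals $hF$ for some $h\in G$ depending on $F$. Taking $F$ to be a singleton, we get $\pi(a,i)=(g_i(a),i)$ with $g_i\in\Sym(\omega)$. Taking $F=\{(a,0),(a,i)\}$, we get $g_i(a)=g_0(a)$, so $\pi$ is induced by $g_0$. Taking $F=\{(a,a):a\leq n\}$, we see that $g_0$ agrees on $\{0,\dots,n\}$ with an element of $G$. As $G$ is closed, $g_0\in G$.
\end{proof}

\begin{definition}\label{def:ring}
Let $A=\mathbb Z_{(3)}$ be the ring of rationals with denominator prime to $3$; its non-units are the elements of $3A$. Let $S$ be the countable ring of functions $\Omega\to\mathbb Q$ that are constant off a finite set, with pointwise operations, and let $\delta_x\in S$ be the indicator function of the point $x\in\Omega$. Let $I$ be the $A$-linear span of the functions
\[
9\delta_v\quad(v\in V)\qquad\text{and}\qquad w_F=3^{c(F)}\delta_F+3\sum_{v\in F}\delta_v\quad(F\in E),
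\]
and put $R=R_G=A\cdot1+I\subseteq S$.
\end{definition}

Among these generators, only $w_F$ is non-zero at the point $F$. Also, $w_{\{v\}}(v)=3$. This gives the following two properties of $I$.
\begin{enumerate}[(a)]
\item The set $\{f(x):f\in I\}$ equals $3A$ if $x\in V$, and $3^{c(x)}A$ if $x\in E$.
\item If $f\in I$ vanishes on $E$, then all its values lie in $9A$.
\end{enumerate}

\begin{lemma}\label{lem:ring}
$R$ is a subring of $S$ in which $2$ is a unit and every element is a sum of units. Every element of $S$ has a positive integer multiple in $R$.
\end{lemma}

\begin{proof}
Let $J$ be the $A$-span of the functions $9\delta_v$, for $v\in V$, and $3^{c(F)+1}\delta_F$, for $F\in E$. It is an ideal of the ring $A^\Omega$ of all functions $\Omega\to A$. Since
\[
3^{c(F)+1}\delta_F=3w_F-\sum_{v\in F}9\delta_v,
\]
we have $J\subseteq I$. This proves the last assertion, because $1$ and the $\delta_x$ span $S$ over $\mathbb Q$. By (a), the product of two elements of $I$ lies in $J$, so $R$ is a subring.

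Let $r=a+f$ with $a\in A$ and $f\in I$. If $a\notin3A$, then by (a) no value of $r$ lies in $3A$. So $r$ is invertible in $A^\Omega$, and
\[
r^{-1}=a^{-1}-a^{-2}f+a^{-2}f^2r^{-1}\in A\cdot 1+I+J=R.
\]
Thus $r\in R^\times$; in particular $2\in R^\times$. If $a\in3A$, then $r=(r-1)+1$ is a sum of two units.
\end{proof}

\begin{proposition}\label{prop:ring}
$\Aut(R)\topiso G$.
\end{proposition}

\begin{proof}
The group $G$ acts on $S$ by $f\mapsto f\circ g^{-1}$. Here $g$ sends $\delta_v$ to $\delta_{gv}$ and $w_F$ to $w_{gF}$, so we obtain a homomorphism $G\to\Aut(R)$. It is continuous, since each element of $R$ is fixed by the pointwise stabilizer of some finite subset of $\omega$. It is injective with continuous inverse on its image, since $g$ fixes $9\delta_{(a,0)}$ only if $g(a)=a$. It remains to show that it is onto.

Let $\sigma\in\Aut(R)$. By Lemma~\ref{lem:ring}, the formula $\sigma(r/n)=\sigma(r)/n$ extends $\sigma$ to a $\mathbb Q$-algebra automorphism of $S$. The $\delta_x$ are the minimal non-zero idempotents of $S$, so there is $\pi\in\Sym(\Omega)$ with $\sigma(\delta_x)=\delta_{\pi(x)}$ for all $x$. As $1$ and the $\delta_x$ span $S$, we get $\sigma(f)=f\circ\pi^{-1}$ for all $f\in S$.

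Since $I$ is the set of finitely supported elements of $R$, we have $\sigma(I)=I$. By (a) and the inequality $c\geq2$, it follows that $\pi$ preserves $V$ and $E$, and that $c(\pi(F))=c(F)$ for all $F\in E$. Consequently
\[
\sigma(w_F)-w_{\pi(F)}=3\sum_{v\in\pi[F]}\delta_v-3\sum_{v\in\pi(F)}\delta_v .
\]
This element of $I$ vanishes on $E$ and takes values in $\{0,3,-3\}$, so it is zero by (b). Hence $\pi[F]=\pi(F)$, and so $c(\pi[F])=c(F)$, for all $F\in E$. By Lemma~\ref{lem:colors}, $\pi$ agrees on $V$ with some $g\in G$. It then agrees with $g$ on $E$ too, as $\pi(F)=\pi[F]=gF$. So $\sigma$ is induced by $g$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We now assemble the two computations. Apart from item (1) and the openness of $\mathcal G$, the following statement is the strong form of Theorem~\ref{thm:main} given in \cite[Section 6]{PR}.

\begin{theorem}\label{thm:stronger}
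There is a Borel map $G\mapsto C_G$ from $\Cl$ to $\Groups$ such that, for every $G$:
\begin{enumerate}[(1)]
\item $C_G$ is metabelian and residually finite;
\item $\Aut(C_G)$ has an open, hence closed, subgroup $\mathcal G\topiso G$;
\item $\Inn(C_G)$ is discrete and closed in $\Aut(C_G)$;
\item $\Aut(C_G)=\Inn(C_G)\rtimes\mathcal G$, with the product topology;
\item $\Out(C_G)\topiso G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C_G=\Aff(R_G)$, a countably infinite metabelian group. The ring homomorphisms $R_G\to A/3^nA$ given by $f\mapsto f(x)+3^nA$, for $x\in\Omega$ and $n\geq1$, separate points. So do the induced homomorphisms from $C_G$ to the finite groups $\Aff(A/3^nA)$, which proves (1). By Lemma~\ref{lem:ring}, Proposition~\ref{prop:affine} applies to $R_G$. Together with Proposition~\ref{prop:ring}, it gives (2)--(5) with $\mathcal G=H$.

It remains to transfer $C_G$ to the domain $\omega$ in a Borel way. For $F\in E$ and $n\in\omega$, the set $\{g\in\Sym(\omega):gF=F_n\}$ is open, so each function $G\mapsto c_G(F)$ is Borel. For a fixed $f\in S$, the condition $f\in R_G$ says that $f$ equals one of countably many linear combinations of $1$, the $9\delta_v$ and the $w_F$. Each such equation involves only finitely many values of $c_G$, so the condition is Borel in $G$.

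Every $C_G$ is a subgroup of the countable group $\Aff(S)$, which does not depend on $G$. An element $t_rm_u$ of $\Aff(S)$ lies in $C_G$ if and only if $r,u,u^{-1}\in R_G$, which is again Borel in $G$. Fix an enumeration of $\Aff(S)$, and identify $C_G$ with $\omega$ by listing its elements in the induced order. For $\gamma\in\Aff(S)$ and $n\in\omega$, the condition that $\gamma$ is the $n$-th element of $C_G$ is a finite Boolean combination of membership conditions. Hence each entry of the multiplication table of $C_G$ is a Borel function of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:metabelian}]
Let $C$ be a countable group with $\Out(C)$ Hausdorff. Then $\Inn(C)$ is closed, so $\Out(C)$ is Polish by Facts~\ref{fact:closed} and~\ref{fact:quotient}. The quotient map is continuous and open, so it sends a neighborhood basis of open subgroups of $\Aut(C)$ to one of $\Out(C)$. Thus $\Out(C)$ is non-Archimedean.

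In the other direction, by Fact~\ref{fact:closed} a non-Archimedean Polish group is topologically isomorphic to some $G\in\Cl$, and $G\topiso\Out(C_G)$ by Theorem~\ref{thm:stronger}. The same theorem shows that $C_G$ is metabelian and residually finite, and that $G\mapsto C_G$ is the required Borel reduction.
\end{proof}

\begin{remark}
Proposition~\ref{prop:affine} also applies to every field of characteristic different from $2$, so one could aim to use the fields of \cite{FK} in place of Section~\ref{sec:ring}. That would move the difficulty into the computation of their automorphisms. The rings $R_G$ avoid it because, over $\mathbb Q$, they are spanned by idempotents. We also note that the results of \cite{PR} on special automorphisms of right-angled Coxeter groups are independent of Theorem~\ref{thm:main}, and our argument does not reprove them.
\end{remark}

\end{document}
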